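\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\psd}{\mathbb{S}_+}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\xcs}{xc_{SDP}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof that most 0/1 polytopes have high\\
semidefinite extension complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{BDP} proved that some 0/1 polytope in $\R^n$ has semidefinite
extension complexity $\Omega(2^{n/4}/(n\log n)^{1/4})$. We give a short
proof from the definition, with the slightly better bound
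$\frac12(2^n/n)^{1/4}$ for almost all 0/1 polytopes. After a rescaling by one
matrix square root, we encode an extended formulation by a single orthogonal
projection matrix and show that $2n$ bits per entry determine the polytope.
The proof needs no factorization theorem, duality, John ellipsoid or volume
estimate.
\end{abstract}

\section{Introduction}

A polytope with many facets can be the projection of a much simpler convex
set, and one can then optimize over that set instead. The \emph{linear
extension complexity} of a polytope $P$ is the least number of facets of a
polytope projecting onto $P$. Its \emph{semidefinite extension complexity} is
the least $r$ such that $P$ is a linear image of an affine section of the cone
of $r\times r$ positive semidefinite (PSD) matrices. Lower bounds on these
quantities limit the power of linear and semidefinite programs without any
complexity-theoretic assumption.

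There are $2^{2^n}-1$ nonempty 0/1 polytopes in $\R^n$, while a semidefinite
formulation of size $r$ is given by about $(n+r^2)^2$ numbers. This suggests
that most of these polytopes need size roughly $2^{n/4}$. The obstacle is that
the numbers are arbitrary reals. To count formulations one has to bring them
into a form in which the numbers are bounded and can be rounded without losing
the polytope. Here we show that elementary linear algebra provides such a
form.

\subsection{Related work}

In the spirit of \citet{Shannon}, \citet{Rothvoss} used counting to obtain 0/1
polytopes with exponential linear extension complexity, and \citet{FRT}
adapted his argument to polygons. \citet*{BDP} extended both results to the
semidefinite setting. They pass to a PSD factorization of the slack matrix,
rescale it by a variational argument based on John's theorem, select a
subsystem of maximum volume, and round that subsystem.

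The simplest earlier proof that we know, and the closest to ours, is by
\citet*{AKW}. It avoids factorizations. The spectrahedron is first made bounded
by an induction on its dimension, then put in John position, and then described
by a monic linear matrix inequality using a lemma of Helton and Vinnikov. A
perturbation bound and a volume packing argument in each possible dimension
complete the proof. The bound stated there is $2^{n/4}/(3\sqrt n)$.

Another way to count, due to \citet{Hrubes} and recently used by \citet{BHKL},
applies to general formulas over the reals. It relies on real algebraic
geometry and gives weaker bounds. Lower bounds for explicit polytopes were
obtained by \citet{LRS}, and recently by \citet{OpenAI} and \citet{KL}. These
need considerably more involved arguments, and they do not give the exponent
$n/4$ in terms of the ambient dimension.

\subsection{Contribution}

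We prove that almost all 0/1 polytopes in $\R^n$ have semidefinite extension
complexity greater than $\frac12(2^n/n)^{1/4}$ (Theorem~\ref{thm:main}). This
implies the main theorem of \citet{BDP}. Our contribution is the proof; the
small gain in the bound is a by-product.

The proof rests on two observations. First, \emph{a crude rescaling is
enough}. We lift each vertex to a PSD matrix and change basis so that these
matrices sum to the identity. The sum has up to $2^n$ terms, and we lose a
factor $2^n$ in the error estimate. This costs only $n$ additional bits per
number, which affects only the constant in the theorem. Second, \emph{the
formulation can be replaced by the linear span of the lifted vertices}, and
this span can be recorded by its orthogonal projection matrix. Such a matrix
has entries in $[-1,1]$, and its size does not depend on the dimension of the
span. So there is no basis or subsystem to choose and no coefficient to bound,
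and the pigeonhole principle applies at once.

Several ingredients are borrowed. The counting strategy is that of
\citet{Rothvoss}. Making PSD matrices sum to the identity is a standard normal
form for PSD factorizations, see \citet{LWW} and \citet{FGPRT}. As in
\citet{AKW}, we work with the formulation itself, repair a perturbed point by
moving it towards an interior point, and use that distinct polytopes in the
family are far apart.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation. The rescaling is in
Section~\ref{sec:rescale}, and the rounding and counting are in
Section~\ref{sec:01}; together they form the whole proof.
Section~\ref{sec:polygons} applies the same two lemmas to polygons, and
Section~\ref{sec:final} contains closing remarks.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, denote the cone of real symmetric PSD $r\times r$
matrices by $\psd^r$, and write $A\preceq B$ if $B-A$ is PSD. The
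pseudo-inverse $A^+$ of a PSD matrix $A$ is obtained by inverting its nonzero
eigenvalues. We use two facts, both of which hold because the operator norm of
a matrix lies between its largest absolute entry and its Frobenius norm
$\|\cdot\|_F$.
\begin{enumerate}
\item[(a)] If $0\preceq A\preceq I$, then all entries of $A$ lie in $[-1,1]$.
This applies in particular to orthogonal projections.
\item[(b)] If $E$ is symmetric and $\|E\|_F\le\eps$, then $E+\eps I\succeq0$.
\end{enumerate}

\begin{defn}[Semidefinite extended formulation]
A \emph{semidefinite extended formulation} of size $r\ge1$ of a polytope
$P\subseteq\R^n$ is an affine subspace $L\subseteq\R^n\times\R^{r\times r}$
with
\[
P=\{x\in\R^n : (x,Y)\in L \text{ for some } Y\in\psd^r\}.
\]
The least possible size is denoted by $\xcs(P)$.
\end{defn}

We put no restriction on the equations defining $L$, so our lower bounds apply
to the formulations of \citet{BDP} and to linear images of affine sections of
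$\psd^r$. Bordering the matrices with zeros gives a formulation of every size
$r\ge\xcs(P)$.

Given $n$ and $r$, we put $m=1+n+r^2$ and identify
$\R\times\R^n\times\R^{r\times r}$ with the Euclidean space $\R^m$.

\section{Rescaling semidefinite extended formulations}
\label{sec:rescale}

The first lemma replaces a formulation by a linear subspace of $\R^m$, spanned
by vectors whose matrix parts sum to the identity.

\begin{lemma}[Rescaling lemma]
\label{lem:rescale}
Let $X\subseteq\R^n$ be finite and nonempty with $\xcs(\conv X)\le r$. There
are matrices $V_x\in\psd^r$, $x\in X$, with $\sum_{x\in X}V_x=I$, such that the
linear span $W\subseteq\R^m$ of the vectors $v_x=(1,x,V_x)$ satisfies
\begin{equation}
\label{eq:sound}
(t,p,Y)\in W,\quad t>0,\quad Y\succeq0
\qquad\Longrightarrow\qquad p/t\in\conv X .
\end{equation}
\end{lemma}

\begin{proof}
Take a formulation $L$ of size $r$, and for each $x\in X$ choose
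$Y_x\in\psd^r$ with $(x,Y_x)\in L$. Let $A=(\sum_xY_x)^{1/2}$, let $Q$ be the
orthogonal projection onto $\ker A$, and put
\[
V_x=A^+Y_xA^++Q/|X|\in\psd^r .
\]
(For invertible $A$ this is just $A^{-1}Y_xA^{-1}$.) Then
$\sum_xV_x=(I-Q)+Q=I$. Since $0\preceq Y_x\preceq A^2$, each $Y_x$ vanishes on
$\ker A$, and so $AV_xA=(I-Q)Y_x(I-Q)=Y_x$.

Now let $(t,p,Y)=\sum_x\lambda_xv_x$ with $t>0$ and $Y\succeq0$. As
$\sum_x\lambda_x=t$, the point
\[
(p/t,\;AYA/t)=\sum_{x\in X}\frac{\lambda_x}{t}\,(x,Y_x)
\]
is an affine combination of points of $L$, so it lies in $L$. Its matrix part
is PSD, and hence $p/t\in\conv X$.
\end{proof}

For given $r$ we fix one such choice for each $X$, and let
$\Pi_X\in[-1,1]^{m\times m}$ be the matrix of the orthogonal projection onto
$W$.

\section{0/1 polytopes of high semidefinite xc}
\label{sec:01}

We next show that an approximation of $\Pi_X$ approximately determines
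$\conv X$.

\begin{lemma}[Rounding lemma]
\label{lem:round}
Let $X,X'\subseteq[0,1]^n$ be finite nonempty sets whose convex hulls have
semidefinite extension complexity at most $r$. Suppose that every entry of
$\Pi_{X'}-\Pi_X$ has absolute value at most $\delta$. Then for every $z\in X$
there is a point $y\in\conv X'$ with
\[
\|y-z\|_\infty\le(|X'|+2)\,m^2\delta .
\]
\end{lemma}

\begin{proof}
Put $\eps=m^2\delta$, and mark with a prime the objects that
Lemma~\ref{lem:rescale} gives for $X'$. Projecting $v_z$ onto $W'$ changes it
by
\[
(e_0,e,E):=\Pi_{X'}v_z-v_z=(\Pi_{X'}-\Pi_X)v_z .
\]
By (a) we have $v_z\in[-1,1]^m$. So each of the $m$ coordinates of this error
is at most $m\delta$ in absolute value, and its Euclidean norm is at most
$\eps$. The matrix $E$ is symmetric, because all vectors in $W$ and $W'$ have
symmetric matrix parts.

We restore positivity by adding a small multiple of the sum of the $v'_x$:
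\[
(t,p,Y):=\Pi_{X'}v_z+\eps\sum_{x\in X'}v'_x\;\in W'.
\]
Here $t=1+e_0+\eps|X'|\ge1$, and $Y=V_z+E+\eps I\succeq0$ by (b). Thus
$y=p/t$ lies in $\conv X'$ by \eqref{eq:sound}. Finally,
\[
\|y-z\|_\infty\le\|p-tz\|_\infty
=\Bigl\|e-e_0z+\eps\sum_{x\in X'}(x-z)\Bigr\|_\infty
\le(2+|X'|)\,\eps. \qedhere
\]
\end{proof}

The theorem now follows by counting rounded projection matrices.

\begin{theorem}
\label{thm:main}
Let $n\ge21$. All but at most $2^{2^n/4}$ of the $2^{2^n}-1$ nonempty sets
$X\subseteq\{0,1\}^n$ satisfy
\[
\xcs(\conv X)>\frac{2^{n/4}}{2\,n^{1/4}} .
\]
In particular, there are 0/1 polytopes in $\R^n$ with semidefinite extension
complexity $\Omega\bigl(2^{n/4}/(n\log n)^{1/4}\bigr)$.
\end{theorem}

\begin{proof}
Let $r=\lfloor\frac12(2^n/n)^{1/4}\rfloor$. For $n\ge21$ we have
$n+1\le\frac1{12}(2^n/n)^{1/2}$, so $m=1+n+r^2$ satisfies $m^2\le2^n/(9n)$.
Split $[-1,1]$ into $4^n$ intervals of length $\delta=2\cdot4^{-n}$. This
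splits $[-1,1]^{m\times m}$ into $4^{nm^2}\le2^{2^n/4}$ cells. It suffices to
show that a nonempty set $X\subseteq\{0,1\}^n$ with $\xcs(\conv X)\le r$ is
determined by the cell containing $\Pi_X$.

Suppose that two different such sets $X,X'$ give the same cell. By symmetry we
may assume that there is a point $z\in X\setminus X'$. Lemma~\ref{lem:round}
yields $y\in\conv X'$ with
\[
\|y-z\|_1\le n\cdot2^{n+1}m^2\delta=\frac{4nm^2}{2^n}<1 .
\]
But the function $\|x-z\|_1=\sum_{i:z_i=0}x_i+\sum_{i:z_i=1}(1-x_i)$ is affine
in $x\in[0,1]^n$ and is at least $1$ on $X'$. It is therefore at least $1$ at
$y$, a contradiction.
\end{proof}

\section{The semidefinite xc of polygons}
\label{sec:polygons}

The polygon bound of \citet{BDP} follows in the same way. Like \citet{FRT}, we
place the vertices on a parabola. On a larger grid, \citet{AKW} obtain the same
bound without the logarithm.

\begin{theorem}
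For each $d\ge3$, some $d$-gon with vertices in $[2d]\times[4d^2]$ has
semidefinite extension complexity $\Omega((d/\log d)^{1/4})$.
\end{theorem}

\begin{proof}
Scaling the coordinates does not change $\xcs$, so we may work with the
$d$-element subsets $X$ of
$Z=\{(a,a^2):2da\in[2d]\}\subseteq[0,1]^2$. Each of them is the vertex set of a
$d$-gon. Let $r$ be the largest value of $\xcs(\conv X)$ among them, so that
$m=3+r^2\le4r^2$. It suffices to show that $m^2\ge d/\log_2(50d^4)$, and for
this we may assume $m^2\le d$.

For $z=(a,a^2)\in Z$, the affine function $x_2-2ax_1+a^2$ vanishes at $z$, is
at least $1/(4d^2)$ on $Z\setminus\{z\}$, and is $3$-Lipschitz for
$\|\cdot\|_\infty$. Hence $z$ has $\ell_\infty$-distance at least $1/(12d^2)$
from $\conv(Z\setminus\{z\})$. Split $[-1,1]$ into $50d^4$ intervals of length
$\delta=1/(25d^4)$. Since $(d+2)m^2\delta\le2d^2\delta<1/(12d^2)$,
Lemma~\ref{lem:round} shows that different sets $X$ have their matrices $\Pi_X$
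in different cells. Therefore $2^d\le\binom{2d}{d}\le(50d^4)^{m^2}$, as
required.
\end{proof}

\section{Final remarks}
\label{sec:final}

We did not need the rescaling theorem of \citet{BDP}, which is of independent
interest (see also \citealp[Corollary~6.8]{FGPRT}). It says that for finite
families $U_i,V^j\in\psd^r$ with $\Tr[U_iV^j]\le\Delta$ there is an
$A\in\psd^r$ such that the matrices $AU_iA$ and $A^+V^jA^+$ have the same
pairwise inner products as $U_i$ and $V^j$, and operator norm at most
$\sqrt{r\Delta}$. For completeness we note that it follows quickly from the
determinant maximization argument of \citet{KW}, which is dual to John's
theorem.

Let $H$ be the sum of the images of the $U_i$; if $H=\{0\}$, take $A=0$.
Otherwise let $B\in\conv\{U_i\}$ maximize $\det(B|_H)$. The maximum is
positive, as the average of the $U_i$ is positive definite on $H$. The
derivative of $\log\det(B|_H)$ in the direction $U_i-B$ is
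$\Tr[B^+U_i]-\dim H$ and cannot be positive, so $\Tr[B^+U_i]\le r$. Also
$\Tr[BV^j]\le\Delta$ by convexity. With $A=(\Delta/r)^{1/4}(B^+)^{1/2}$, all
the matrices $AU_iA$ and $A^+V^jA^+$ therefore have trace, and hence norm, at
most $\sqrt{r\Delta}$. The inner products are unchanged because $AA^+$ is the
orthogonal projection onto $H$.

\medskip
The counting argument leaves the following questions unanswered.

\begin{problem}
Is the exponent $n/4$ in Theorem~\ref{thm:main} optimal? The best upper bound
that we know for all 0/1 polytopes is $O(2^n/n)$, which holds already for
linear formulations \citep{AKW}.
\end{problem}

\begin{problem}
Can the bound of Theorem~\ref{thm:main} be attained by an explicit family of
0/1 polytopes?
\end{problem}

\begin{thebibliography}{13}

\bibitem[Averkov et~al.(2018)Averkov, Kaibel, and Weltge]{AKW}
G.~Averkov, V.~Kaibel, and S.~Weltge.
Maximum semidefinite and linear extension complexity of families of polytopes.
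\emph{Math. Program.}, 167:381--394, 2018. arXiv:1605.08538.

\bibitem[Black et~al.(2026)Black, Hertrich, Kober, and Loho]{BHKL}
A.~E. Black, C.~Hertrich, S.~Kober, and G.~Loho.
Two linear programs are better than one. arXiv:2610.15909, 2026.

\bibitem[Bri\"et et~al.(2015)Bri\"et, Dadush, and Pokutta]{BDP}
J.~Bri\"et, D.~Dadush, and S.~Pokutta.
On the existence of 0/1 polytopes with high semidefinite extension complexity.
\emph{Math. Program.}, 153:179--199, 2015. arXiv:1305.3268.

\bibitem[Fawzi et~al.(2015)Fawzi, Gouveia, Parrilo, Robinson, and Thomas]{FGPRT}
H.~Fawzi, J.~Gouveia, P.~A. Parrilo, R.~Z. Robinson, and R.~R. Thomas.
Positive semidefinite rank.
\emph{Math. Program.}, 153:133--177, 2015. arXiv:1407.4095.

\bibitem[Fiorini et~al.(2012)Fiorini, Rothvo{\ss}, and Tiwary]{FRT}
S.~Fiorini, T.~Rothvo{\ss}, and H.~R. Tiwary.
Extended formulations for polygons.
\emph{Discrete Comput. Geom.}, 48:658--668, 2012.

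\bibitem[Hrube\v{s}(2020)]{Hrubes}
P.~Hrube\v{s}.
On the complexity of computing a random Boolean function over the reals.
\emph{Theory of Computing}, 16, 2020.

\bibitem[Kiefer and Wolfowitz(1960)]{KW}
J.~Kiefer and J.~Wolfowitz.
The equivalence of two extremum problems.
\emph{Canad. J. Math.}, 12:363--366, 1960.

\bibitem[Kothari and Lin(2026)]{KL}
P.~K. Kothari and A.~D. Lin.
Exponential lower bounds on semidefinite programming relaxations for CSPs.
arXiv:2612.02300, 2026.

\bibitem[Lee et~al.(2015)Lee, Raghavendra, and Steurer]{LRS}
J.~R. Lee, P.~Raghavendra, and D.~Steurer.
Lower bounds on the size of semidefinite programming relaxations.
In \emph{Proc. STOC 2015}. arXiv:1411.6317.

\bibitem[Lee et~al.(2017)Lee, Wei, and de~Wolf]{LWW}
T.~Lee, Z.~Wei, and R.~de~Wolf.
Some upper and lower bounds on PSD-rank.
\emph{Math. Program.}, 162:495--521, 2017. arXiv:1407.4308.

\bibitem[OpenAI(2026)]{OpenAI}
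OpenAI.
Exponential PSD rank of positively shifted matching matrices.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[Rothvo{\ss}(2013)]{Rothvoss}
T.~Rothvo{\ss}.
Some 0/1 polytopes need exponential size extended formulations.
\emph{Math. Program.}, 142:255--268, 2013. arXiv:1105.0036.

\bibitem[Shannon(1949)]{Shannon}
C.~E. Shannon.
The synthesis of two-terminal switching circuits.
\emph{Bell System Tech. J.}, 28:59--98, 1949.

\end{thebibliography}

\end{document}
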